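\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{compl}{Completion Lemma}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\E}{\mathcal E}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fv}{\mathfrak v}
\newcommand{\Lt}{\otimes^{\mathbf L}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{On a problem of P. Hall on concise words in soluble groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A word $w$ is concise in a group $G$ if the verbal subgroup $w(G)$ is finite whenever $w$ takes finitely many values in $G$. We prove that every word is concise in abelian-by-metanilpotent groups, and in soluble groups of derived length at most $4$ and Fitting length at most $3$.
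\end{abstract}
\maketitle

\section{Introduction}

The theorems of Schur, Baer and P. Hall relate the finiteness of a term of the lower central series of a group to the finiteness of an upper central quotient (see Section 14.5 of \cite{R}). Fern\'andez-Alcober and Morigi \cite{FM1} weakened the hypothesis in Hall's theorem. Behind these results lies the general question of what forces a verbal subgroup to be finite. A word $w$ is \emph{concise} in a group $G$ if $w(G)$ is finite provided that $w$ takes only finitely many values in $G$. Hall asked whether this always happens. It does for outer commutator words, even with a bound independent of the word \cite{W,FM2}, but Ivanov \cite{I} found a counterexample in general. For residually finite groups the problem is open (see \cite{AS}).

Every word is concise in linear groups, by Merzlyakov \cite{M}, and in groups all of whose quotients are residually finite, by Turner-Smith \cite{T}. The second result covers virtually abelian-by-polycyclic groups (see \cite{HZ}). Both depend on residual properties which already fail for finitely generated centre-by-metabelian groups. The following result needs no such property.

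\begin{thmA}
Let $G$ be a group with normal subgroups $G_2\le G_1$ such that $G/G_1$, $G_1/G_2$ and $G_2$ are nilpotent, and $[G_2,G_1']$ is abelian. Then every word is concise in $G$. In particular, this holds in each of the following cases:
\begin{enumerate}
\item $G$ is abelian-by-metanilpotent;
\item $G$ is soluble of derived length at most $4$ and Fitting length at most $3$.
\end{enumerate}
\end{thmA}

In case (1) we take $G_2$ abelian. In case (2) we may arrange that $G_1\le G'$ and $G_2\le G_1'$, so that $[G_2,G_1']\le G'''$.

One may try to extend Theorem A in two directions.
\begin{enumerate}
\item Does it hold for words with constants?
\item Does it hold for all soluble groups?
\end{enumerate}
The first answer is negative. Take the group generated by elements $a_i$ $(i\in\mathbb Z)$ and a central element $z$ of infinite order, with $[a_i,a_{i+1}]=z$ and $[a_i,a_j]=1$ for $|i-j|>1$, and extend it by the shift $a_i\mapsto a_{i+1}$. In this centre-by-metabelian group, $[a_0,a_0^x]$ takes exactly the values $1,z,z^{-1}$. We have not been able to answer the second question, even for all groups of Fitting length $3$ or of derived length $4$.

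The main step in the proof of Theorem A is a statement on group algebras. It also gives the following result on functional equations.

\begin{thmB}
Let $G$ be a metanilpotent group, let $w_1,\ldots,w_n$ be words in $k$ variables, let $c_1,\ldots,c_n\in\Q$, and let $\psi\colon G\to\Q$ be any function. Suppose that
\[
f(g_1,\ldots,g_k)=\sum_{i=1}^n c_i\,\psi\big(x\,w_i(g_1,\ldots,g_k)\big)
\]
does not depend on $x\in G$. If $f$ takes finitely many values, then it is constant.
\end{thmB}

The plan is to show that the substitution $x_1\mapsto x_1x_0$ acts unipotently on a suitable module. The values of the word then depend polynomially on the exponent of $x_0$, and a polynomial with finitely many values is constant. The modules involved are not known to be Noetherian, and we replace this property by an induction on the part of a nilpotent group that acts unipotently. The leading coefficient argument in Lemma \ref{width} goes back to Hall \cite{H}. Making endomorphisms act as symmetric tensors is familiar from finite basis theorems such as \cite{K}.

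\section{The results}

All modules are vector spaces over $\Q$, and $I(H)$ is the augmentation ideal of $\Q[H]$. When a group has operators, they are assumed to act compatibly on its modules, and submodules and sections are understood to be invariant. A module is \emph{built from} a class of modules if it has an ascending, possibly transfinite, series whose factors are isomorphic to sections of members of the class.

We use the following standard facts (see \cite{P}).

\begin{compl}
Let $\Delta$ be a finitely generated torsion-free nilpotent group with rational Lie algebra $\fd$. Then $\Q[\Delta]$ and $U(\fd)$ have the same completion at the augmentation ideal. It is flat over both rings, and tensoring with it completes finitely generated modules. Consequently $\Delta$ and $\fd$ have naturally the same homology with locally unipotent coefficients.
\end{compl}

We begin with four general lemmas.

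\begin{lemma}\label{lie}
Let $E$ be a module for a nilpotent Lie algebra. For every element $x$ of the algebra, the set $E_x$ of vectors killed by a power of $x$ is a submodule. The elements $x$ with $E_x=E$ form a subalgebra, and $E$ is a union of finite-dimensional nilpotent modules for each finitely generated subalgebra of it.
\end{lemma}

\begin{proof}
The first claim holds because $\operatorname{ad}x$ is nilpotent. If $x$ acts locally nilpotently, then $\exp(\operatorname{ad}x)$ permutes the elements that do so. Hence their span is a subalgebra. A subalgebra generated by finitely many of them thus has a finite basis of such elements. It acts locally finitely by the Poincar\'e--Birkhoff--Witt theorem, and with zero weights by Lie's theorem.
\end{proof}

Suppose that the operators form a monoid $\E\rtimes\langle\alpha\rangle$. We say that $\alpha$ is \emph{integral} on an $H$-module if, for $\beta=\alpha$ and for $\beta=\alpha^{-1}$, every vector is killed by some $\beta^n+\sum_{0\le i<n}\theta_i\beta^i$ with $\theta_i\in\Q[H\rtimes\E]$. This property passes to sections, extensions and ascending unions.

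\begin{lemma}\label{width}
Let $H$ be a countable group with operators. Suppose that a subgroup $L$ is joined to $H$ by a finite series with abelian factors on which the operators act trivially. Let $M=\Ind_L^HK$. Then every $H$-trivial section of $M$ is built from $K$, as an $L$-module with operators. If $\alpha$ is integral on $K$, then it is integral on $M$.
\end{lemma}

\begin{proof}
By induction and by taking unions, we may assume that $L$ is normal and $H=L\langle g\rangle$. Put $M_m=K\oplus gK\oplus\cdots\oplus g^mK$ for $m<|H:L|$. The operators preserve every summand. An $H$-trivial section $J/J'$ is the union of the images $S_m$ of $J\cap M_m$. The projection $J\cap M_m\to K$ has kernel $g(J\cap M_{m-1})$, whose image in $J/J'$ is $S_{m-1}$. So $S_m/S_{m-1}$ is a section of $K$.

If $v\in M_m$, choose a monic operator $\theta$ over $\Q[L\rtimes\E]$ which kills the component of $v$ in $K$. Then $g^{-1}\theta v\in M_{m-1}$, and the second claim follows by induction on $m$.
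\end{proof}

\begin{lemma}\label{hom}
Let $H$ be a group with operators, and let $D$ be a normal subgroup with a finite series of invariant normal subgroups of $H$ with abelian factors. For every $H$-module $E$ and every $q$ there is a finite direct product $Z$ of copies of these factors such that $H_q(D,E)$, with $Z$ acting trivially, is built from the $(Z\rtimes H)$-module $\Q[Z]\otimes E$. The construction is natural in $E$.
\end{lemma}

\begin{proof}
By the Lyndon--Hochschild--Serre spectral sequence we may assume that $D$ is abelian. Define $D^{n+1}$-modules $E_n$ by $E_0=E$ and $E_{n+1}=\ker(\Q[D]\otimes E_n\to E_n)$, where the map is the action of the copy of $D$ added last. Taking homology always with respect to that copy, dimension shifting embeds $H_q(D,E)$ in $H_0(D,E_q)$. The latter is a section of $\Q[D^q]\otimes E$. On $H_q(D,E)$ all the copies act as the original one does, that is, trivially.
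\end{proof}

Let $F$ be a free group and $R$ a normal subgroup which contains an infinite set of basis letters, called \emph{spare} letters. Put $\Lambda=\Q[F/R]$, $I=I(F/R)$ and $V=(R/R')\otimes\Q$. We have the Magnus sequence
\[
0\to V\to\Omega\to I\to0,
\]
where $\Omega$ is the free left $\Lambda$-module on symbols $dy$, one for each letter $y$. Let $\E=\E(F,R)$ be the monoid of endomorphisms of $F$ that move finitely many letters and induce the identity on $F/R$. Let $\fv$ be the space of $\Lambda$-maps $\Omega\to V$ which kill almost all $dy$, and put $\A=\Q\oplus\fv$.

The elements of $\E$ act on $\Omega$ as $1+\delta$, where $\delta$ runs over an additive subgroup spanning $\fv$. By polarization, their span acts on a tensor product of $j$ $\A$-modules as the algebra of symmetric tensors in $\A^{\otimes j}$. The next lemma allows us to treat the tensor factors one at a time.

\begin{lemma}\label{slots}
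\textup{(i)} Let $T$ be a tensor product of $j$ quotient $\A$-modules of $V$, or a finite direct sum of copies of such a product. Let $\tilde T$ be the direct sum of its $j!$ rearrangements, and let $v\mapsto\tilde v$ be the diagonal map $T\to\tilde T$. For an $\E$-submodule $Y$, let $\tilde Y$ be the $\A^{\otimes j}$-submodule generated by the $\tilde v$ with $v\in Y$. Then $\tilde v\in\tilde Y$ only if $v\in Y$. If $\E$ acts trivially on $Y/Y'$, then each of the $j$ copies of $\fv$ kills $\tilde Y/\tilde Y'$.

\textup{(ii)} Let $L$ be a vector space and $Y$ an $\A$-submodule of $L\otimes V\le L\otimes\Omega$. Let $J$ be the right $\Lambda$-submodule of $L\otimes\Lambda$ generated by the coordinates of the elements of $Y$. Then $\fv Y=JV$, and $Y/JV$ embeds in
\[
\ker(J\otimes_\Lambda I\to J)=H_2\big(F/R,(L\otimes\Lambda)/J\big).
\]

Both constructions respect any further operators which come from endomorphisms of $F$ that preserve $R$, fix the spare letters, and send the other letters to words without spare letters.
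\end{lemma}

\begin{proof}
(i) The symmetric group acts on $\tilde T$, compatibly with its action on $\A^{\otimes j}$, and fixes every $\tilde v$. If $\tilde v=\sum a_i\tilde v_i$, we may average and assume that the $a_i$ are symmetric. This gives the first claim.

The space $\fv$ is spanned by the maps $[dy\mapsto e]$, with $e\in V$, which kill the other basis vectors. Take $m$ of them, $\delta_l=[dy_l\mapsto e_l]$, and choose distinct new spare letters $u_l$. Put $\delta_l'=[dy_l\mapsto du_l]$ and $\rho_l=[du_l\mapsto e_l]$. If superscripts indicate distinct tensor positions, then
\[
\delta_1^{(i_1)}\cdots\delta_m^{(i_m)}\tilde v
=\rho_1^{(i_1)}\cdots\rho_m^{(i_m)}\tilde v',
\qquad\text{where } v'=\prod_{l}\Big(\sum_i\delta_l'^{(i)}\Big)v .
\]
If $v\in Y$ and $m\ge1$, then $v'$ lies in the span of the $(s-1)Y$ with $s\in\E$. This gives the second claim. It also shows that $\tilde Y$ is invariant under a further operator $\sigma$ if $Y$ is, since $\sigma\rho_l=[du_l\mapsto\sigma e_l]\,\sigma$.

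(ii) Clearly $\fv Y=JV\le Y\le J\Omega$, and $J\Omega/JV=J\otimes_\Lambda I$. The image of $Y$ lies in the stated kernel, which is $\Tor_1^\Lambda((L\otimes\Lambda)/J,I)$. Finally, $J=\{\lambda:\lambda\,du\in Y\}$ for a spare letter $u$, so further operators preserve $J$.
\end{proof}

From now on we fix positive integers $k,b,c$. We let $F$ be free on $x_0,\ldots,x_k$ and on spare letters $r_1,r_2,\ldots$, and we put
\[
R=\gamma_{c+1}(F)\langle r_1,r_2,\ldots\rangle^F,\qquad P=F/R .
\]
Let $\alpha$ be the automorphism $x_1\mapsto x_1x_0$ which fixes the other letters. It normalizes $\E$. All groups and modules will have $\E$ as a monoid of operators, and we speak of $\alpha$-modules and $\alpha$-sections when $\alpha$ acts as well. A section of an $H$-module is \emph{trivial} if $H$ and $\E$ act trivially on it.

We require every element $v$ to be \emph{supported} on a finite set $\mathcal Y$ of letters, in the sense that $sv$ depends only on the restriction of $s\in\E$ to $\mathcal Y$. In particular $R$ acts on every module, through inner automorphisms. Choose distinct spare letters $r_y\notin\mathcal Y$ for $y\in\mathcal Y$. The automorphism $t\colon y\mapsto yr_y$ $(y\in\mathcal Y)$ is called a \emph{transvection}, and we say that it is \emph{generic} for the elements supported on $\mathcal Y$.

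For every $s\in\E$, the map $p\in\E$ given by $r_y\mapsto y^{-1}s(y)$ satisfies $pv=v$ and $ptv=sv$ for all these elements $v$. We refer to this as \emph{specialization}. Two generic transvections with disjoint sets of new letters can be specialized independently.

A module is \emph{small} if it is built from the tensor powers $V^{\otimes j}$, $j\ge0$. Transvections act locally unipotently on small modules, since $(t-1)^2\Omega=0$. A small module $K$ is \emph{remote} if no $K\otimes V^{\otimes j}$ has a non-zero section on which $\E$ acts trivially. An $\alpha$-module $K$ for a group is \emph{tame} if, for every $j$, $\alpha$ is integral on $K\otimes V^{\otimes j}$ and is locally unipotent on its trivial $\alpha$-sections.

\begin{lemma}\label{noeth}
Let $T$ be a finite direct sum of copies of $V^{\otimes j}$, and let $T_n$ be the quotient obtained by replacing $V$ with $V/(V\cap I^n\Omega)$. Then $T$ is a Noetherian $\E$-module, and every trivial section of $T$ maps isomorphically onto a section of some $T_n$. Moreover, $\alpha$ is locally unipotent on $T_n$. Thus $\Q$ is a tame module for the trivial group.
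\end{lemma}

\begin{proof}
By Lemma \ref{slots}(i) we may work with $\A^{\otimes j}$-submodules, and with sections killed by every copy of $\fv$. Write $T=L\otimes V$, where by induction $L$ is Noetherian over $\Theta=\A^{\otimes(j-1)}$. As $P$ is polycyclic, $L\otimes\Lambda$ is Noetherian for the commuting actions of $\Theta$ and $\Lambda$, by Hall's version of the Hilbert basis theorem.

Let $Y$ and $J$ be as in Lemma \ref{slots}(ii). Then $J$ is generated over $\Lambda$ by a Noetherian $\Theta$-module, so $J\otimes_\Lambda I$ is also Noetherian. Its submodule $D=\ker(J\otimes_\Lambda I\to J)$ satisfies $DI=0$, and is therefore Noetherian over $\Theta$. Along an ascending chain of submodules $Y$, first $J$ and then $Y/JV\le D$ become constant. So $T$ is Noetherian.

We recall the Artin--Rees argument. Suppose that a Noetherian module $E$ for $\Theta$ and $\Lambda$ has an essential submodule killed by $I$. If $z$ is central in $P$, then $z-1$ is nilpotent on $E$ by Fitting's lemma. Hence $E$ has a finite series whose factors embed in $\ker(z-1)$. Induction along a central series of $P$ with cyclic factors shows that a power of $I$ kills $E$.

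It follows that $D\cap(J\otimes_\Lambda I)I^m=0$ and $J\cap(L\otimes I^n)\le JI^m$ for suitable $m$ and $n$. Hence $Y\cap(L\otimes I^n\Omega)\le JV=\fv Y$. So a section killed by $\fv$ is unchanged when we replace the last factor with $V/(V\cap I^n\Omega)$. We repeat this for the other factors.

Finally, $\alpha$ is unipotent on $I/I^2$ and on $\Omega/I\Omega$, hence on $\Omega/I^n\Omega$. It is integral on $T$ because $T$ is Noetherian.
\end{proof}

\begin{cor}\label{orbit}
Let $E$ be built from the $V^{\otimes j}$ as an $\alpha$-module, and let $Y$ be a submodule with $\alpha^dY=Y$ for some $d\ge1$. If $\bar Y=\sum_i\alpha^iY$, then $\bar Y/Y$ is remote.
\end{cor}

\begin{proof}
The hypothesis is preserved by tensoring with $V^{\otimes j}$. So it suffices to show that $S=\bar Y/\bigcap_i\alpha^iY$ has no non-zero trivial section. Let $\alpha$ act on $\Q[\mathbb Z/d]=\Q\oplus I(\mathbb Z/d)$ by the shift $e_i\mapsto e_{i+1}$. Goursat's lemma, applied to the $\alpha$-submodule $\bigoplus_i\alpha^iY\otimes e_i$ of $\bar Y\otimes\Q[\mathbb Z/d]$, shows that $S$ is isomorphic to an $\alpha$-section of $E\otimes I(\mathbb Z/d)$.

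Suppose that $S$ has a non-zero trivial section. By Lemma \ref{noeth}, we may keep this property while replacing $S$ by an $\alpha$-section which is also an $\alpha$-section of some $T_n$. Doing this a second time, we may assume that $S$ is an $\alpha$-section of some $T'_{m}\otimes I(\mathbb Z/d)$ as well. Then $\alpha$ is locally unipotent on $S$ and does not have the eigenvalue $1$, a contradiction.
\end{proof}

Call a module $Z$ \emph{admissible} if $R$ acts trivially on it and it has a finite series whose factors are sections of tensor powers of $V$. We consider groups
\[
N=N_0\times Z,
\]
where $N_0$ is the Mal'cev completion of $R/\gamma_{b+1}(R)$ and $Z$ is admissible. In statements involving $\alpha$, the series of $Z$ is to consist of $\alpha$-modules, with $\alpha$-sections as factors. Let $\fn$ be the Lie algebra of $N$.

By Lemma \ref{noeth}, each term of the standard filtration of $U(\fn)$ is Noetherian. Since the image of $R$ is Zariski dense in $N_0$, we have:
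\begin{equation}\label{normal}
\text{every $\E$-submodule of $U(\fn)$ is invariant under conjugation by $N$.}
\end{equation}
In particular, the submodules of $\fn$ are ideals. Property \eqref{normal} would fail for $N_0\times N_0$, and this is the reason for the hypothesis on $[G_2,G_1']$ in Theorem A. Note also that $U(\fn)$ has an ascending series on whose factors conjugation by $N$ is trivial.

Let $\fa$ be a submodule of $\fn$ and put $A=\exp\fa$. Let $A^*/A$ be the group of fixed points of $\E$ in $N/A$. It is a finite-dimensional vector space, and it is central in $N/A$ by \eqref{normal}. A \emph{standard module of type $\fa$} is a module
\[
M=\Ind_{A^*}^NK,
\]
where $K$ is a small $A^*$-module on which $A$ acts locally unipotently. We say that $M$ has \emph{remote} or \emph{tame coefficients} if $K$ is remote or tame. In the second case $\fa$ is to be $\alpha$-invariant. We will argue by Noetherian induction on the type.

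\begin{lemma}\label{infl}
Let $L/A$ be a subspace of $A^*/A$, and let $K$ be a small $L$-module on which $A$ acts locally unipotently. Then $\Ind_L^NK$ is standard of type $\fa$. It has remote coefficients if $K$ is remote. It has tame coefficients if $A$ and $L$ are $\alpha$-invariant and $K$ is tame.
\end{lemma}

\begin{proof}
Put $K^*=\Ind_L^{A^*}K$, and take $g\in A^*$ and $v\in K$. If $t$ is generic for them, then $(g^{-1}t(g)-1)^ntv=0$ for some $n$. By specialization,
\[
s(gv)=g\sum_{i<n}\frac1{i!}\big(\log g^{-1}s(g)\big)^i\,sv\qquad\text{for all } s\in\E .
\]
The map $h\mapsto\sum_{i<n}(\log g^{-1}h)^i/i!$ from $N$ to $U(\fn)$ is polynomial, so its linear extension kills some $I(N)^m$. Hence the $\E$-module generated by $gv$ is a quotient of the one generated by $g\otimes v$ in $(\Q[N]/I(N)^m)\otimes K$. The first factor is small. Thus $K^*$ is small, and it is remote if $K$ is. For the last claim, $\alpha$ is unipotent on $A^*/A$ by Lemma \ref{noeth}, so Lemma \ref{width} applies.
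\end{proof}

Let $\fc$ be a submodule of $\fn$ and put $C=\exp\fc$. Let $\Sigma$ be a submodule of $U(\fc)$ spanned by the $n$-th powers of the elements of a spanning set of $\fc$, for some $n\ge1$. By Lemma \ref{lie}, $\fc$ acts locally nilpotently on the algebra $B=U(\fc)/\Sigma U(\fc)$. So exponentiation gives an epimorphism $\Q[C]\to B$. Its kernel generates an ideal $\fb$ of $\Q[N]$, which we call a \emph{power ideal of type $\fc$}.

For every $N$-module $E$ we have
\begin{equation}\label{tor}
\Tor_q^{\Q[N]}(\Q[N]/\fb,E)=H_q(C,B\otimes E).
\end{equation}
Here the homology is taken for the action $a\otimes e\mapsto ay^{-1}\otimes ye$ of $y\in C$. An element $g\in N$ acts through $a\otimes e\mapsto gag^{-1}\otimes ge$ and conjugation on $C$.

\begin{lemma}\label{prod}
Let $M$ be standard of type $\fa$, and let $\fb_1,\ldots,\fb_l$ be power ideals whose types properly contain $\fa$. Then $M/\fb_1\cdots\fb_lM$ is built from standard modules whose types properly contain $\fa$. These have remote coefficients if $M$ has. They have tame coefficients if $M$ has and all the data are $\alpha$-invariant.
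\end{lemma}

\begin{proof}
We first claim that, for every standard $M=\Ind_{A^*}^NK$ and every power ideal $\fb$ of type $\fc$, the module \eqref{tor} with $E=M$ is standard of type $\fa+\fc$. By Shapiro's lemma it equals $\Ind_L^NT$, where
\[
L=CA^*,\qquad D=C\cap A^*,\qquad T=H_q(D,B\otimes K).
\]
The homology of $D_0=C\cap A$ is that of its Lie algebra $\fd_0$, so it is a section of $\bigwedge\fd_0\otimes B\otimes K$. The group $D/D_0$ has a finite series with factors $\Q$, on which $A^*$ and the operators act trivially. For such a factor, $H_0$ is a quotient of the coefficient module, $H_1$ is a direct limit of submodules of it, and the other homology groups vanish.

Hence $T$ is built from the modules $K\otimes V^{\otimes j}$, as an $A^*$-module. So $T$ is small, it is remote or tame when $K$ is, and $A$ acts locally unipotently on it. The group $C$ acts through left multiplication on $B$, so $CA$ acts locally unipotently too. The claim follows from Lemma \ref{infl}.

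Put $Q_i=\Q[N]/\fb_i$ and form derived tensor products over $\Q[N]$, using bar resolutions. For $m\ge1$, the homology of $Q_{i_1}\Lt\cdots\Lt Q_{i_m}\Lt M$ is built from standard modules of the required kind. This follows by induction on $m$, using the claim and the filtration of $Q_{i_m}\Lt M$ by its homology modules. By the exact sequences $0\to\fb_i\to\Q[N]\to Q_i\to0$, the same holds for
\[
Q_i\Lt\fb_{i+1}\Lt\cdots\Lt\fb_l\Lt M .
\]
The homology of this complex in degree zero maps onto $\fb_{i+1}\cdots\fb_lM/\fb_i\cdots\fb_lM$.
\end{proof}

\begin{lemma}\label{ritt}
Let $T$ be a small module with compatible actions of $\fn$ and $A^*$, and let $z\in\fn$. Then $T_z$ is invariant under $\fn$, $A^*$ and $\E$, and the submodule of $\fn$ generated by $z$ acts locally nilpotently on $T_z$.
\end{lemma}

\begin{proof}
Let $v\in T_z$, and let $t$ be generic for $v$ and $z$. Lemma \ref{lie}, applied to $\fn\rtimes\Q\log t$, shows that $\fn$ and $t^{\pm1}$ preserve $T_z$. Thus $z^ntv=0$ and $(tz)^nv=t(z^nt^{-1}v)=0$ for some $n$. By specialization, $z^nsv=0$ and $(sz)^nv=0$ for all $s\in\E$. The remaining assertions follow from Lemma \ref{lie} and \eqref{normal}.
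\end{proof}

Let $\OO$ be the direct limit of the completions of $\Q[\Delta]$, over the finitely generated subgroups $\Delta$ of $N$. It contains $U(\fn)$ and is flat over $\Q[N]$. Put $\hat E=\OO\otimes_{\Q[N]}E$, and call $E$ \emph{negligible} if $\hat E=0$. By flatness, the kernel of $E\to\hat E$ is always negligible, and a negligible module has no non-zero trivial section.

The next proposition is the heart of the argument. It says that any relation in a standard module forces a larger part of $N$ to act unipotently.

\begin{proposition}\label{rel}
Let $M=\Ind_{A^*}^NK$ be standard of type $\fa$, and let $J\ne0$ be a submodule. Then there are a submodule $K_1\neq0$ of $K$ and power ideals $\fb_1,\ldots,\fb_l$ $(l\ge0)$, of types $\fc_i$ with $[\fc_i,\fn]\le\fa<\fc_i$, such that the image of $\fb_1\cdots\fb_l\Ind_{A^*}^NK_1$ in $M/J$ is negligible.

If $M$ has tame coefficients and $J$ is $\alpha$-invariant, we may take $K_1$ invariant under $\alpha$, and the data $\fc_i,\Sigma_i$ defining $\fb_i$ invariant under some $\alpha^d$ with $d\ge1$.
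\end{proposition}

\begin{proof}
We treat the second case. The first is obtained by omitting $\alpha$.

Put $E=M/J$. Choose $\sum_{i=1}^mg_iv_i\in J$ with $0\ne v_i\in K$, where $g_1=1$ and $g_i\notin A^*$ for $i>1$. Let $t$ be generic for the $g_i$. By specialization, $t$ does not fix $g_iA$ for $i>1$. The $\langle t\rangle$-orbits of the $g_i$ generate a finitely generated group $\Delta$. Those of the $v_i$ generate a finitely generated $\Delta$-submodule $E_0$ of $E$.

As $t$ is unipotent on every $E_0/I(\Delta)^nE_0$, the completion $E_1$ of $E_0$ is a module for the nilpotent Lie algebra $\fd\rtimes\Q\delta$, where $\fd$ is the Lie algebra of $\Delta$ and $\delta=\log t$. Write $\delta_i=g_i\delta g_i^{-1}=\delta+z_i$. Then $z_i\in\fd$, and $z_i\notin\fa$ for $i>1$. Since a power of $\delta_i$ kills $g_iv_i$, we have
\[
v_1\in(E_1)_\delta\cap\big((E_1)_{\delta_2}+\cdots+(E_1)_{\delta_m}\big).
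\]
By Lemma \ref{lie}, this intersection has a finite series such that on each factor both $\delta$ and some $\delta_i$ with $i>1$ are locally nilpotent. Then so is $z_i$. It follows that $z_2^n\cdots z_m^nv_1=0$ in $\hat E$, for some $n$.

Let $K_1$ be the $\alpha$-submodule of $K$ generated by $v_1$, and put $T=U(\fn)K_1\le\hat E$. This is a small module. In the rest of the proof, submodules of $T$ are taken with respect to $\fn$, $A^*$ and $\E$. As $\alpha$ is integral on $K$, finitely many of the $\alpha^iv_1$ generate $T$. Each of them is killed by a product of elements of $\fn\smallsetminus\fa$, and $\fa$ acts locally nilpotently on $T$.

Say that a finite family $\mathcal F$ of submodules of $\fn$ \emph{covers} $T$ if $T$ has a finite series on each factor of which some member of $\mathcal F$ acts locally nilpotently. By repeated use of Lemma \ref{ritt}, $T$ is covered by submodules which properly contain $\fa$.

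Let $[\mathcal F]$ be the set of submodules of $\fn$ which contain a member of $\mathcal F$. These sets satisfy the minimal condition, by K\"onig's lemma and the maximal condition in $\fn$. If $\mathcal F$ and $\mathcal F'$ cover $T$, then so does the family of sums $\fc+\fc'$ of their members, whose set is $[\mathcal F]\cap[\mathcal F']$. So there is a least $[\mathcal F]$ among covering families, and $\alpha$ permutes its finitely many minimal members.

Intersect these members with the preimage of the centre of $\fn/\fa$. We obtain a covering family of submodules $\fc$ with $[\fc,\fn]\le\fa<\fc$, all invariant under some $\alpha^d$. Thus there is a series $0=T_0\le\cdots\le T_l=T$ such that a member $\fc_i$ of this family acts locally nilpotently on $T_i/T_{i-1}$. Choosing each $T_i$ in turn as large as possible makes the series $\alpha^d$-invariant.

Let $T'\le T_i$ be finitely generated and $\alpha^d$-invariant. Let $x$ and $v$ run over finite generating sets of $\fc_i$ and $T'$, and let $t,t'$ be generic with disjoint new letters. For some $n$ we have $(tx)^nt'v\in T_{i-1}$. Hence $(sx)^ns'v\in T_{i-1}$ for all $s,s'\in\E$. Let $\Sigma_i$ be spanned by the images of the $x^n$ under $\E\rtimes\langle\alpha^d\rangle$. By \eqref{normal}, $\Sigma_iT'\le T_{i-1}$.

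Moreover, $\Sigma_iT'$ is an $\alpha^d$-invariant submodule. It is generated by the elements $(t\sigma)(t'v)$, where $\sigma$ runs over a finite generating set of the Noetherian module $\Sigma_i$ and $t,t'$ are again generic. So we may start with $T'=T$ and descend, and we get $\Sigma_1\cdots\Sigma_lT=0$.

Let $\fb_i$ be the power ideal defined by $\Sigma_i$. For every finite-dimensional subalgebra of $\fc_i$, a power of its augmentation ideal lies in $U(\fc_i)\Sigma_i$. Hence $\fb_i\le\OO\Sigma_i$. Also $\Sigma_i\OO\le\OO\Sigma_i$, by \eqref{normal} and continuity. Therefore $\fb_1\cdots\fb_l\Ind_{A^*}^NK_1$ vanishes in $\hat E$.
\end{proof}

Apply the proposition again to $\Ind_{A^*}^N(K/K_1)$ and the image of $J$, and continue until this image is zero. We obtain an ascending series of $M/J$, which we call its \emph{reduction series}. The top factor is $\Ind_{A^*}^NK'$ for a quotient $K'$ of $K$. It has no non-zero $N$-fixed vector unless $A^*=N$. Every other factor is a quotient of a standard module $M_1$ of type $\fa$ in which some $\fb_1\cdots\fb_lM_1$ has negligible image.

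The ideals $\fb_i$ need not be $\alpha$-invariant, and the next two lemmas remove this difficulty. Call an $N$-module $E$ \emph{null} if, for every admissible $Z$ and every $j$, the $(N\times Z)$-module $E\otimes\Q[Z]\otimes V^{\otimes j}$ has no non-zero trivial section. Negligible modules are null, and so are modules built from null modules.

\begin{lemma}\label{null}
\textup{(i)} A standard module with remote coefficients is null.

\textup{(ii)} If $M$ is standard and $Z$ is admissible and remote, then the $(N\times Z)$-module $I(Z)\otimes M$ is null.
\end{lemma}

\begin{proof}
By Lemma \ref{infl}, tensoring with $\Q[Z']\otimes V^{\otimes j}$ preserves standard modules and remote coefficients, after enlarging the group by $Z'$. So it is enough to exclude trivial sections of the modules in the statement.

(i) A trivial section $J_1/J$ is a submodule of $M/J$. Its image in the top factor of the reduction series is zero, because $K'$ is remote. The other factors have no non-zero trivial sections, by Lemma \ref{prod} and induction on the type.

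(ii) Let $\mathcal G$ be the class of $(N\times Z)$-modules $E$ such that $H_q(Z,E)$ has no non-zero trivial section for any $q\ge1$. It is closed under extensions and ascending unions. If it contains $E$ and $E/E'$, then it contains $E'$. It contains the negligible modules, by Lemma \ref{hom}.

Let $\Ind_{A^*}^{N\times Z}K$ be standard. As $Z$ is remote, $Z\cap A^*=Z\cap A$. So the $q$-th homology of $Z$ in this module is induced from the $ZA^*$-module $H_q(Z\cap A,K)$. The latter is a section of $\bigwedge^q(Z\cap A)\otimes K$, which is remote for $q\ge1$. By (i), $\mathcal G$ contains the standard modules. The reduction series and induction on the type now show that it contains their quotients, and hence all their sections.

Let $D\le I(Z)\otimes M$ be a submodule, and put $M'=\Q[Z]\otimes M$. The map $H_0(Z,D)\to H_0(Z,M')$ is zero. So $H_0(Z,D)$ is a quotient of $H_1(Z,M'/D)$. Hence $D$ has no non-zero trivial quotient.
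\end{proof}

\begin{lemma}\label{closure}
Let $\fb$ be a power ideal defined by $\alpha^d$-invariant data $\fc,\Sigma$. Let $\bar\fb$ be the power ideal defined by $\bar\fc=\sum_i\alpha^i\fc$ and $\bar\Sigma=\sum_i\alpha^i\Sigma$, and assume that $[\bar\fc,\fn]\le\fc$. If $E_1\le E_2$ are submodules of a standard module and $E_2/E_1$ is null, then $\bar\fb E_2/\fb E_1$ is null.
\end{lemma}

\begin{proof}
By \eqref{tor} and Lemma \ref{hom}, applied to a series of $\bar C=\exp\bar\fc$ which is central in $N$, the module $\Tor_1(\Q[N]/\bar\fb,E_2/E_1)$ is null. Hence $\bar\fb\otimes_{\Q[N]}(E_2/E_1)$ is null, and so is its quotient $\bar\fb E_2/\bar\fb E_1$. It remains to prove that $\bar\fb E$ is null, where $E=E_1/\fb E_1$.

Let $B$ and $\bar B$ be the algebras attached to $\fb$ and $\bar\fb$, so that $E$ is a $B$-module. By Corollary \ref{orbit}, $\bar\fc/\fc$ and $\bar\Sigma/\Sigma$ are remote. So $U(\bar\fc)/U(\fc)$ and $\bar\Sigma U(\bar\fc)/\Sigma U(\fc)$ are remote. Hence the kernel $B_0$ and the cokernel $B_1$ of $B\to\bar B$ are remote.

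Put $\tilde E=\bar B\otimes_BE$, with $N$ acting by conjugation on the first factor. The bar resolution shows that the kernel of $E\to\tilde E$ is built from $B_0\otimes E$ and $B_1\otimes B\otimes E$. It is null by Lemma \ref{null}(i).

The formula $\mu(y)(a\otimes e)=ay^{-1}\otimes ye$ defines an action of $Z=\bar C/C$ on $\tilde E$. It commutes with left multiplication by $\bar B$. It also commutes with $N$, because $Z$ is central in $N/C$. An element $y\in\bar C\le N$ acts as $\mu(y)$ times left multiplication by its image in $\bar B$. Hence $\bar\fb\tilde E\le I(Z)\tilde E$. As an $(N\times Z)$-module, $I(Z)\tilde E$ is a quotient of $I(Z)\otimes\bar B\otimes E$, and so it is null by Lemma \ref{null}(ii). We must show that it is null as an $N$-module.

Let $D/D'$ be a trivial section of the $(N\times Z')$-module $I(Z)\tilde E\otimes\Q[Z']\otimes V^{\otimes j}$. Put $D''=D'+\bar B^+D$, where $\bar B^+$ is the augmentation ideal of $\bar B$. Since $C$ acts trivially on $D/D'$, the module $D''/D'$ is a quotient of $B_1\otimes D$, which is null. Thus $D\cap D''=D'$, and $D/D'\cong(D+D'')/D''$. The last section is invariant and trivial under both $N$ and $\bar B$, hence also under $Z$. Therefore it is zero.
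\end{proof}

Call a countable group $H$ with operators $\E\rtimes\langle\alpha\rangle$ \emph{basic} if it has an invariant normal subgroup $H_0=R/\gamma_{b+1}(R)\times Z_0$ with the following two properties. The group $Z_0$ is torsion-free abelian, with $Z_0\otimes\Q$ admissible as an $\alpha$-module. The quotient $H/H_0$ has a finite series with abelian factors on which the operators act trivially.

\begin{proposition}\label{key}
Let $H$ be basic, and let $S$ be an $\alpha$-section of the regular module $\Q[H]$ on which $H$ acts trivially. Then every transvection is locally unipotent on $S$. If $\E$ acts trivially on $S$, then $\alpha$ is locally unipotent on $S$.
\end{proposition}

\begin{proof}
A transvection $t$ acts trivially on the abelian factors of some finite series of $H$. By Lemma \ref{width}, with $t$ as the only operator, $S$ is built from $\Q$. This proves the first claim.

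For the second, Lemma \ref{width} reduces us to the case $H=H_0$. Let $N$ be the Mal'cev completion of $H$. Then $S$ is a trivial quotient of $\Ind_H^NS$, and so it is a trivial $\alpha$-section of $\Q[N]$. By Lemmas \ref{noeth} and \ref{infl}, $\Q[N]$ is standard of type $0$ with tame coefficients. So it suffices to prove the claim for a trivial $\alpha$-section $S=J_1/J$ of any standard module $M$ with tame coefficients. We use induction on the type.

The reduction series of $M/J$ is $\alpha$-invariant. The image of $S$ in the top factor is zero or lies in the tame module $K'$. Any other factor is a quotient of a standard module $M_1$ with tame coefficients, in which $\fb_1\cdots\fb_lM_1$ has negligible image. By $l$ applications of Lemma \ref{closure}, the image of the $\alpha$-submodule $\bar\fb_1\cdots\bar\fb_lM_1$ is null, and it contributes nothing to $S$. By Lemma \ref{prod}, the induction hypothesis applies to the trivial $\alpha$-sections of $M_1/\bar\fb_1\cdots\bar\fb_lM_1$. Thus $\alpha$ is locally unipotent on every factor of an ascending series of $S$, and hence on $S$.
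\end{proof}

The following observation turns unipotence into the conclusions we want.

\begin{lemma}\label{finish}
Let $W$ be an $\alpha$-module whose points are separated by a set $\Phi$ of linear functionals, closed under composition with the operators. Suppose that $\{\phi(v):\phi\in\Phi\}$ is finite for every $v\in W$. Suppose also that $W$ is built from $\alpha$-modules of the following kinds: tensor powers of $V$, modules on which $\E$ is trivial and $\alpha$ is unipotent, and $H$-trivial $\alpha$-sections of $\Q[H]$ with $H$ basic. Then $\alpha$ acts trivially on $W$.
\end{lemma}

\begin{proof}
If an operator $\sigma$ is locally unipotent on $W$, then $\phi(\sigma^nv)$ is a polynomial in $n$ with finitely many values. So $\sigma$ acts trivially. By Proposition \ref{key} this applies to all transvections. By specialization, $\E$ acts trivially on $W$. Now Proposition \ref{key} and Lemma \ref{noeth} show that $\alpha$ is locally unipotent on $W$.
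\end{proof}

\begin{proof}[Proof of Theorem B]
Choose $b,c$ with $\gamma_{b+1}(\gamma_{c+1}(G))=1$. The group $H=F/\gamma_{b+1}(R)$ is basic. Let $J$ be the left ideal of $\Q[H]$ generated by all the values in $H$ of $\sum c_iw_i$. Let $\pi$ run over the homomorphisms $H\to G$ which map $R$ into $\gamma_{c+1}(G)$. Extend each $\psi\pi$ linearly, and let $W$ be the quotient of $J$ by the common kernel of these functionals.

By hypothesis, $H$ acts trivially on $W$ and Lemma \ref{finish} applies. Hence $f(g_1g_0,g_2,\ldots,g_k)=f(g_1,\ldots,g_k)$ for all $g_i\in G$. By symmetry, $f$ depends on none of its variables.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $w=w(x_1,\ldots,x_k)$ take finitely many values in $G$. Then $w(G)$ is finitely generated and its centre has finite index. By Schur's theorem $w(G)'$ is finite. So it suffices to show that every homomorphism $\varphi\colon w(G)\to\Q$ is zero.

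Choose $b,c,e\ge1$ with $\gamma_{c+1}(G)\le G_1$, $\gamma_{b+1}(G_1)\le G_2$ and $\gamma_{e+1}(G_2)=1$. Let $F^+$ be the free product of $F$ and the free group on letters $u_1,u_2,\ldots$. Let $R^+$, $R_1$ and $X$ be the preimages of $R$, $R'$ and $\gamma_{b+1}(R)$ under the retraction $F^+\to F$, and put $X_1=[X,R_1]$. We let $\E$ and $\alpha$ fix the $u_i$. We will also use $\E^+=\E(F^+,X)$, for which the $u_i$ are the spare letters.

Let $\pi$ run over the homomorphisms $F^+\to G$ with $\pi(R^+)\le G_1$ and $\pi(X)\le\gamma_{b+1}(G_1)$. Factor $w(F^+)$ by the common kernel of the maps $\varphi\pi$, tensor with $\Q$, and call the result $W$. It is a module for $\E$, $\E^+$ and $\alpha$. The functionals $\varphi\pi$ separate its points and take finitely many values on each of them. We verify the remaining hypothesis of Lemma \ref{finish}.

First, $\E^+$ acts trivially on $W$. Let $s\in\E^+$ be given by $y\mapsto y\xi_y$ with $\xi_y\in X$, and define $s_n$ by $y\mapsto y\xi_y^n$. For $v\in w(F^+)$ we have $\pi s_n(v)=\pi(v)\eta_1^n\cdots\eta_m^n$, where the $\eta_i\in G_2$ do not depend on $n$. Since $G_2$ is nilpotent, some iterated difference of this sequence is trivial \cite{L}. So $\varphi\pi s_n(v)$ is a polynomial in $n$, and hence it is constant.

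Consider the series
\[
F^+\ge R^+\ge X\ge X_1\ge X_1'[X_1,X]\ge\cdots\ge X_1'[X_1,{}_eX],
\]
refined by the lower central series of $F^+/R^+$ and of $R^+/X$. Since $\pi(X_1)\le[G_2,G_1']$ is abelian, every $\pi$ kills the last term. So $W$ has a finite series whose factors are sections of the factors of this series, tensored with $\Q$. The factors above $X$ are of the first two kinds in Lemma \ref{finish}.

Put $\RR=(X/X')\otimes\Q$ and $\bar\RR=(X/X_1)\otimes\Q$. After tensoring with $\Q$, the group $X_1/X'$ lies in $\RR$, and $X'/[X_1,X]$ is a quotient of $\bar\RR^{\otimes2}$. The later factors are quotients of $(X_1/[X_1,X])\otimes\bar\RR^{\otimes i}$. It remains to examine a section $S$ of some $\RR\otimes\bar\RR^{\otimes i}$ on which $\E^+$ acts trivially.

We apply Lemma \ref{slots} to the pair $(F^+,X)$, with $\E$ and $\alpha$ as further operators, and we write $\Gamma=F^+/X=F/\gamma_{b+1}(R)$. By part (i), we may assume that $S$ is invariant under the separate copies of $\fv$ and is killed by each of them.

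Single out one tensor factor, and let $L$ be the product of the others. By part (ii), $S$ is a section of $H_2(\Gamma,E)$, where $E$ is a quotient of $L\otimes\Q[\Gamma]$. If the factor is $\bar\RR$, we apply part (ii) to the preimages in $L\otimes\RR$. Then $R_1$ acts trivially on $E$, so $E$ is a quotient of $L\otimes\Q[F/R']$.

Turn $E$ into a left module by inversion, and apply Lemma \ref{hom}. We see that $S$ is built from $H_1$-trivial sections of $L\otimes\Q[H_1]$. Here $H_1$ is $Z\rtimes\Gamma$ or $Z\rtimes F/R'$, according to the factor, and $Z$ is a finite product of lower central factors of $P$ and of $R/\gamma_{b+1}(R)$. By naturality these sections respect the actions on $L$, so we can repeat the argument with the next factor.

In the end, $S$ is built from $H$-trivial $\alpha$-sections of modules $\Q[H]$, where
\[
H=(Z_0\rtimes\Gamma)\times(Z_1\rtimes F/R')\times\cdots\times(Z_i\rtimes F/R').
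\]
Such a group is basic. Indeed, $R$ centralizes every $Z_j$, and we may take for $H_0$ the product of the images of $R$ and of the copies of lower central factors of $R$.

By Lemma \ref{finish}, $\alpha$ acts trivially on $W$. So $\varphi(w(g_1,\ldots,g_k))$ does not depend on $g_1$. By symmetry it depends on none of the $g_i$, and it equals $\varphi(w(1,\ldots,1))=0$. Hence $\varphi=0$, and $w(G)$ is finite.
\end{proof}

\end{document}
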